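# One negation costs one halving: a short proof that CLIQUE needs logarithmically many NOT gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrades recently proved that polynomial-size circuits for CLIQUE$(n,\lfloor n/2\rfloor)$ need at least $\frac12\log n-\log\log n-O(1)$ NOT gates. We deduce this in half a page from Razborov's 1985 bound for monotone circuits. The proof rests on one observation: a NOT gate can be removed from a clique circuit, at no cost in size, by halving the number of vertices. The same lemma improves the bound to $2\log n-O(\log\log n)$. A bound of $2\log n$ would imply $\mathrm P\ne\mathrm{NP}$.

## 1. Introduction

Circuits have NOT gates and fan-in-two AND and OR gates. Their inputs are variables and the constants $0,1$, and their size is the number of gates. Let $\mathrm{Size}_t(f)$ be the least size of a circuit for $f$ with at most $t$ NOT gates, so that $\mathrm{Size}_0$ is monotone circuit size. Passing to a *restriction* of $f$, that is, fixing some of its variables, does not increase $\mathrm{Size}_t$.

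The function $\mathrm{CLIQUE}(n,k)$ has one variable for each pair of $n$ vertices, and equals $1$ when the graph contains a $k$-clique. We write $\log$ for the binary logarithm.

### Previous results

Razborov [9] proved that

$$\mathrm{Size}_0\,\mathrm{CLIQUE}\big(q,\lfloor\tfrac14\ln q\rfloor\big)=q^{\Omega(\log q)}.\tag{1}$$

Fischer [5] showed that any circuit on $N$ variables can be rebuilt with $\lceil\log(N+1)\rceil$ NOT gates at polynomial cost. So a superpolynomial bound for clique circuits with $2\log n$ negations would give $\mathrm P\neq\mathrm{NP}$. Amano and Maruoka [2] proved such a bound for $\frac16\log\log n$ negations. Andrades reached the logarithmic order.

**Theorem A** (Andrades [3, Theorems 1.1 and 6.1]). *For every $a>0$ there is an $A$ such that $\mathrm{Size}_t\,\mathrm{CLIQUE}(n,\lfloor n/2\rfloor)\le n^a$ implies $t\ge\frac12\log n-\log\log n-A$.*

Independently, Kardeş [7] obtained the threshold $(1-o(1))\log n$. Andrades also announces, without proof, a threshold of $(2-o(1))\log n$ found with the help of a language model.

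### What is new

We derive Theorem A from the following inequality.

**Theorem 1.** *If $2\le k\le q$ and $2^tq\le n/2$, then*

$$\mathrm{Size}_t\,\mathrm{CLIQUE}(n,\lfloor n/2\rfloor)\ \ge\ \mathrm{Size}_0\,\mathrm{CLIQUE}(q,k).$$

The proof in [3] uses the Amano–Maruoka boundary covering theorem, a telescoping sum over random Turán graphs, amplification by Chernoff bounds and sorting networks, a reduction to matching, and Rao's 2026 lower bound for approximate matching. Our proof uses none of these. It is a two-case argument about a single gate, with no probability and no loss in size.

**Section 2 is the entire proof of Theorem A.** Its only outside input is (1), which says nothing about negations. Some such input is unavoidable, because the case $t=0$ of Theorem A is itself a superpolynomial monotone lower bound for clique.

The other two sections are optional. Section 3 proves a monotone bound from scratch by a known method, so that even (1) need not be cited. Section 4 reuses the lemma of Section 2 to prove the following theorem. It doubles the leading constant of Kardeş's bound and gives a sharp form of the announced one.

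**Theorem 2.** *If $\mathrm{Size}_t\,\mathrm{CLIQUE}(n,\lfloor n/2\rfloor)\le n^a$, then $t\ge 2\log n-4\log\log n-O_a(1)$.*

### Credit

Examining the first NOT gate goes back to Markov [8]. Jukna [6] removed negations by halving the number of copies of a function, each copy having its own output. That argument may set half of the variables to $1$, which would make an OR of the copies constant. The case distinction in Lemma 3 avoids this.

I did not have access to the full text of [7], and I quote its result from [3]. The comparison of methods above is therefore with [3], and I claim no priority over [7] for Lemma 3.

## 2. The proof

**Lemma 3 (halving).** *Let $f$ be a Boolean function with $f(\mathbf 0)=0$, and let $F(x,y)=f(x)\vee f(y)$, where $x$ and $y$ are disjoint sets of variables. Then $\mathrm{Size}_{t-1}(f)\le\mathrm{Size}_t(F)$ for every $t\ge1$.*

*Proof.* Let $C$ be a circuit for $F$ with at most $t$ NOT gates. If it has none, use $f(x)=C(x,\mathbf 0)$.

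Otherwise, take the first NOT gate in a topological order. Its input $g(x,y)$ is computed without negations, so $g$ is monotone. Let $C_b$ be the circuit $C$ with this NOT gate replaced by the constant $b$.

*Case 1: some $z$ has $f(z)=0$ and $g(z,\mathbf 0)=1$.* By monotonicity, $g(z,y)=1$ for all $y$. So the NOT gate outputs $0$ on every input $(z,y)$, and

$$f(y)=C_0(z,y).$$

*Case 2: for all $x$, $g(x,\mathbf 0)=1$ implies $f(x)=1$.* Then

$$f(x)=g(x,\mathbf 0)\vee C_1(x,\mathbf 0).$$

Indeed, if $g(x,\mathbf 0)=1$, both sides are $1$. If $g(x,\mathbf 0)=0$, the NOT gate outputs $1$, so $C_1(x,\mathbf 0)=C(x,\mathbf 0)=f(x)$.

Since $g$ is already computed inside $C_1$, in either case we have removed one NOT gate and added at most one OR gate. ∎

Applying the lemma $t$ times gives, whenever $f(\mathbf 0)=0$,

$$\mathrm{Size}_t\big(f(x^1)\vee\dots\vee f(x^{2^t})\big)\ \ge\ \mathrm{Size}_0(f),\tag{2}$$

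where $x^1,\dots,x^{2^t}$ are disjoint sets of variables.

*Proof of Theorem 1.* For $2\le k\le m\le n/2$, the function $\mathrm{CLIQUE}(m,k)$ is a restriction of $\mathrm{CLIQUE}(n,\lfloor n/2\rfloor)$. This is the usual padding: add $\lceil n/2\rceil-m+k$ isolated vertices, and then $\lfloor n/2\rfloor-k$ vertices adjacent to all others.

Take $m=2^tq$. Split the $m$ vertices into $2^t$ blocks of size $q$, and fix all pairs between different blocks to be non-edges. The resulting function is the OR of $2^t$ copies of $\mathrm{CLIQUE}(q,k)$ on disjoint variables. Apply (2). ∎

*Proof of Theorem A.* Let $n$ be large and $t\le\frac12\log n$. Put $q=\lfloor\sqrt n/2\rfloor$ and $k=\lfloor\frac14\ln q\rfloor$. By Theorem 1 and (1),

$$\mathrm{Size}_t\,\mathrm{CLIQUE}(n,\lfloor n/2\rfloor)\ge q^{\Omega(\log q)}=n^{\Omega(\log n)}.$$

Hence size at most $n^a$ forces $t>\frac12\log n$ for all $n\ge n_0(a)$. The finitely many smaller $n$ are absorbed by the constant $A$. ∎

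## 3. A monotone bound from scratch

The following proposition can replace (1). Its proof is a version of the CNF/DNF approximation method of Berg and Ulfberg [4]; see also [1]. No novelty is claimed for it.

**Proposition 4.** *For all large $r$, $\ \mathrm{Size}_0\,\mathrm{CLIQUE}(4r^4,r^3)\ge2^{r-2}$.*

*Proof.* Put $q=4r^4$ and $k=r^3$. Suppose that a monotone circuit of size $s<2^{r-2}$ computes $\mathrm{CLIQUE}(q,k)$.

A *term* is a function "every pair inside $S$ is an edge", for a set $S$ of at most $r$ vertices. A *clause* is a function "some pair in $T$ is an edge", for a set $T$ of at most $r$ pairs. The term of $S$ implies the clause of $T$ exactly when some pair of $T$ lies inside $S$. Fix an order on the terms and on the clauses.

To each node $v$ of the circuit we assign an OR of terms $D_v$ and an AND of clauses $C_v$, with $D_v\le C_v$. An empty OR is $0$ and an empty AND is $1$.

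- If $v$ is a variable or a constant, let $D_v=C_v=v$.
- If $v=u\wedge w$, let $C_v=C_u\wedge C_w$, and let $D_v$ be the OR of all terms that imply $C_v$.
- If $v=u\vee w$, let $D_v=D_u\vee D_w$, and let $C_v$ be the AND of all clauses implied by $D_v$.

Let $X$ be the graph consisting of a clique on a uniformly random $k$-set $U$. Let $Y$ be the random graph in which each pair is a non-edge with probability $r^{-2}$, independently. An AND gate $v$ *errs* if $D_v(X)<C_v(X)$. An OR gate $v$ *errs* if $D_v(Y)<C_v(Y)$.

*An AND gate errs with probability at most $2^{-r}$.* Suppose that $v$ errs, and let $S\subseteq U$ with $|S|<r$. The term of $S$ is true on $X$, so it does not occur in $D_v$. Hence some clause of $C_v$ has no pair inside $S$. The first such clause is true on $X$, so one of the at most $2r$ endpoints of its pairs lies in $U\setminus S$.

Start from $S=\emptyset$ and add such a vertex $r$ times. The candidates at each step depend only on $v$ and $S$. So $U$ contains one of at most $(2r)^r$ fixed $r$-sets. Each of these lies in $U$ with probability at most $(k/q)^r=(4r)^{-r}$.

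*An OR gate errs with probability at most $2^{-r}$.* Suppose that $v$ errs, and let $T$ be a set of fewer than $r$ non-edges of $Y$. The clause of $T$ is false on $Y$, so it does not occur in $C_v$. Hence some term of $D_v$ involves no pair of $T$. The first such term is false on $Y$, so one of its at most $r^2/2$ pairs is a non-edge of $Y$ outside $T$.

Start from $T=\emptyset$ and add such a pair $r$ times. Then the non-edges of $Y$ include one of at most $(r^2/2)^r$ fixed sets of $r$ pairs. For each such set this has probability $r^{-2r}$.

*Conclusion.* If no AND gate errs, then $v(X)\le D_v(X)$ for every node $v$, by induction. The step at an OR gate is immediate. At an AND gate we have, on $X$,

$$v\le D_u\wedge D_w\le C_u\wedge C_w=C_v=D_v.$$

Dually, if no OR gate errs, then $C_v(Y)\le v(Y)$ for every node $v$.

Let $o$ be the output node. We always have $o(X)=1$, and $s2^{-r}<1/4$, so $D_o$ contains at least one term. Fix such a term. It is false on $Y$ with probability at most $\binom r2r^{-2}<1/2$. So with probability more than $1/4$, this term is true on $Y$ and no OR gate errs. In that event

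$$1=D_o(Y)\le C_o(Y)\le o(Y),$$

so $Y$ has a $k$-clique. But the probability that $Y$ has a $k$-clique is at most

$$q^k(1-r^{-2})^{\binom k2}\le\Big(4r^4e^{-(r^3-1)/(2r^2)}\Big)^k,$$

which tends to $0$. This is a contradiction. ∎

Now take $r=\lceil a\log n\rceil+3$, so that $2^{r-2}>n^a$. By Theorem 1 and Proposition 4, for large $n$ a circuit of size at most $n^a$ must have $2^t\cdot4r^4>n/2$. Therefore

$$t\ge\log n-4\log\log n-O_a(1).$$

This proves Theorem A, and also the threshold $(1-o(1))\log n$, without citing any result.

## 4. From $\log n$ to $2\log n$

Theorem 1 places the copies of the hard function on disjoint sets of vertices. Inequality (2) needs only disjoint sets of variables, and there is room for almost $n^2$ of those.

To get the constant $4$ in Theorem 2 we use Rao's theorem [10]. Let $\mathrm{PM}_h$ be the function that decides whether a bipartite graph with $h$ vertices on each side has a perfect matching. The theorem states that $\mathrm{Size}_0(\mathrm{PM}_h)\ge2^{c\sqrt h}$ for an absolute constant $c>0$ and all large $h$.

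*Proof of Theorem 2.* Let $n$ be large. Put $h=\lceil(2a\log n/c)^2\rceil$ and $M=\lfloor n/(4h)\rfloor$.

Take disjoint cliques $A_1,\dots,A_M,B_1,\dots,B_M$, each on $h$ vertices. Put no edges between distinct $A_i$, and none between distinct $B_j$. Leave the pairs between $A_i$ and $B_j$ as variables $x^{ij}$.

Every clique of this graph lies inside some $A_i\cup B_j$. So the graph has an $(h+1)$-clique exactly when

$$\bigvee_{i,j\le M}f(x^{ij})=1,$$

where $f(x^{ij})$ indicates that $A_i\cup B_j$ contains an $(h+1)$-clique. Note that $f(\mathbf 0)=0$. The graph has at most $n/2$ vertices, so by padding this OR is a restriction of $\mathrm{CLIQUE}(n,\lfloor n/2\rfloor)$.

Suppose that $2^t\le M^2$. Set all but $2^t$ of the $x^{ij}$ to $\mathbf 0$. Then (2) gives $\mathrm{Size}_0(f)\le n^a$.

On the other hand, $f(x)=1$ exactly when the bipartite complement $\bar x$ has an independent set of size $h+1$. By Kőnig's theorem, this means that $\bar x$ has no perfect matching. Thus $f(x)=\neg\mathrm{PM}_h(\bar x)$. Exchanging AND with OR and $0$ with $1$ turns a monotone circuit for $f$ into one for $\mathrm{PM}_h$. So $\mathrm{Size}_0(f)\ge2^{c\sqrt h}\ge n^{2a}$, a contradiction.

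Hence $t>2\log M=2\log n-4\log\log n-O_a(1)$. ∎

**Remark.** Rao's theorem affects only the coefficient of $\log\log n$. To avoid it, take $r=\lceil a\log n\rceil+3$, $q=4r^4$, $k=r^3$ and $h=kq$. Make each $A_i$ and $B_j$ a complete $k$-partite graph on $[k]\times[q]$, with parts given by the first coordinate. Let $f(x^{ij})$ indicate a $2k$-clique in $A_i\cup B_j$. As before, $2^t\le M^2$ would give $\mathrm{Size}_0(f)\le n^a$.

Given a graph $G$ on $[q]$, join $(\alpha,u)\in A_i$ to $(\beta,v)\in B_j$ exactly when either $\alpha=\beta$ and $u=v$, or $\alpha\ne\beta$ and $uv\in E(G)$. A $2k$-clique must consist of the same vertices $(1,u_1),\dots,(k,u_k)$ on both sides. These vertices form a clique exactly when $u_1,\dots,u_k$ form a $k$-clique in $G$.

So $\mathrm{Size}_0(f)\ge\mathrm{Size}_0\,\mathrm{CLIQUE}(q,k)>n^a$ by Proposition 4. Since $h=4r^7$, this gives a self-contained proof of

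$$t\ge2\log n-14\log\log n-O_a(1).$$
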